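\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tbb{\overline{\tb}}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\SFH{SFH}
\DeclareMathOperator\EH{EH}

\begin{document}

\title{Taut foliations and Legendrian L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lidman and Sivek conjectured that an L-space knot of genus $g$ has a Legendrian representative with Thurston-Bennequin invariant $2g-1$. We show that this follows from the L-space conjecture. More precisely, we prove that if a co-oriented taut foliation on the exterior of an L-space knot detects a positive rational slope $s$, then the knot has a Legendrian representative in the standard contact $S^3$ with Thurston-Bennequin invariant $\lfloor s\rfloor$. Nothing is assumed about the Euler class of the foliation or its position relative to the fibration. We do not construct the foliations, so our proof of the Lidman-Sivek conjecture is conditional.
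\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A non-trivial knot $K$ in $S^3$ is an \dfn{L-space knot} if some positive surgery on it is a Heegaard Floer L-space. Such knots are fibered \cite{Ni07} and strongly quasipositive \cite{Hedden10}, so they have transverse representatives whose self-linking number attains the Bennequin bound $2g(K)-1$. The Legendrian form of this statement is harder. The maximal Thurston-Bennequin invariant $\tbb(K)$ is also at most $2g(K)-1$, but being fibered and strongly quasipositive does not force equality. For example, the $(2,1)$-cable of the right-handed trefoil has genus $2$ and $\tbb=2$, see \cite{EtnyreLafountainTosun12}. In their work on reducible surgeries, Lidman and Sivek proposed that this never happens for L-space knots.

\begin{conjecture}[Lidman-Sivek \cite{LidmanSivek16}]\label{ls}
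If $K$ is an L-space knot, then $\tbb(K)=2g(K)-1$.
\end{conjecture}

The equality holds for closures of positive braids, and hence for Berge knots, and it passes to L-space cables \cite{LidmanSivek16}. In these cases one can draw the required Legendrian knot. No such description of a general L-space knot is known, and Baker and Kegel \cite{BakerKegel24} found one that is not the closure of a positive braid.

In this paper we produce Legendrian representatives from taut foliations instead of from diagrams. Part of the L-space conjecture \cite{BoyerGordonWatson13, Juhasz15} asserts that an irreducible rational homology sphere that is not an L-space carries a co-oriented taut foliation. Our main application is the following.

\begin{theorem}\label{implies}
The L-space conjecture implies Conjecture~\ref{ls}. More precisely, let $K$ be an L-space knot of genus $g$ with exterior $X$. Then $\tbb(K)=2g-1$ provided one of the following holds.
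\begin{enumerate}
\item There is a co-oriented taut foliation on the manifold $Y_K$ obtained by gluing $X$ to the twisted $I$-bundle over the Klein bottle, so that the rational longitude of the latter has slope $2g-1$.
\item There are rational numbers $r_i\to 2g-1$ such that each surgery $S^3_{r_i}(K)$ has a co-oriented foliation that is transverse to the dual knot and restricts to a taut foliation of $X$.
\end{enumerate}
The manifold $Y_K$ is an irreducible rational homology sphere and is not an L-space.
\end{theorem}

\begin{remark}
We have not been able to verify Item~(1) or~(2) for all L-space knots, so we do not settle Conjecture~\ref{ls} outright. The theorem does show that any L-space knot with $\tbb(K)<2g(K)-1$ gives an explicit counterexample to the L-space conjecture. Upper bounds for $\tbb$, such as those coming from the Kauffman polynomial or Khovanov homology, can therefore be used to test the latter.
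\end{remark}

Theorem~\ref{implies} comes from an unconditional result that applies to every positive slope. We write $\mu$ and $\lambda$ for the meridian and Seifert longitude of $K$, and say that $p\mu+q\lambda$ has slope $p/q$. Following Boyer, Gordon, and Hu \cite{BoyerGordonHu21}, we say that a co-oriented taut foliation of $X$ \dfn{detects} the rational slope $s$ if it is transverse to $\partial X$, and the induced foliation of $\partial X$ is a suspension with a closed leaf of slope $s$. Here a \dfn{suspension} is a foliation transverse to a fibration of the torus by circles, so there are no Reeb annuli. Our foliations have smooth leaves and continuous tangent planes, and \dfn{taut} means that a smooth closed transversal passes through every point. By \cite{Calegari01, KazezRoberts19b}, these conventions involve no loss of generality.

\begin{theorem}\label{main}
Let $K$ be an L-space knot. If a co-oriented taut foliation of the exterior of $K$ detects a rational slope $s>0$, then $K$ has a Legendrian representative in $(S^3,\xi_{std})$ with $\tb=\lfloor s\rfloor$.
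\end{theorem}

The foliation can be perturbed to a positive contact structure, which extends over $S^3$ and contains a Legendrian copy of $K$ with the desired framing. The difficulty is to show that this contact structure on $S^3$ is tight. Its restriction to $X$ has non-zero contact invariant, but so does the complement of many a non-loose knot. We resolve this by also using the \emph{negative} perturbation of the foliation. Its contact invariant lies in the same Alexander grading, and for an L-space knot it can only be non-zero in gradings where the overtwisted possibility does not arise.

\begin{remark}
Honda, Kazez, and Mati\'c \cite{HondaKazezMatic08} identified the perturbations of certain taut foliations with contact structures supported by open books. Baldwin and Etnyre \cite{BaldwinEtnyre13} studied the size of neighborhoods of a binding in terms of its monodromy. The work closest to ours is that of Massoni and Zung \cite{MassoniZung26}, who use contact structures to study the boundary slopes of foliations transverse to a fixed flow. In Theorem~\ref{main} no flow is fixed and the foliation is arbitrary. For positive braid knots, where Conjecture~\ref{ls} is known, Nie \cite{Nie26} has constructed taut foliations on all surgeries of slope less than $2g-1$. The Floer groups that we use were studied by Golla \cite{Golla15}, and we give a short direct argument for the property of them that we need.
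\end{remark}

Theorem~\ref{main} is a combination of the next two propositions. For a Legendrian knot $L$ in a contact structure on $S^3$, tight or not, let $\EH(L)$ be the Honda-Kazez-Mati\'c invariant \cite{HondaKazezMatic09} of the complement of a standard neighborhood of $L$. All Floer groups have coefficients in $\Z/2$. The first proposition holds for any knot.

\begin{proposition}\label{pair}
Suppose a co-oriented taut foliation of the exterior of a non-trivial knot $K$ detects a rational slope $s>0$. Then there are a positive contact structure $\xi_+$ and a negative contact structure $\xi_-$ on $S^3$ with the following properties.
\begin{enumerate}
\item The knot $K$ has a Legendrian representative in $\xi_+$ with $\tb=\lfloor s\rfloor$.
\item For every sufficiently large integer $M$, the knot $K$ has Legendrian representatives $L_\pm$ in $\xi_\pm$ with contact framing $\mp M$, such that
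\[
|\rot(L_+)|=|\rot(L_-)|,\qquad \EH(L_+)\neq 0,\qquad \EH(L_-)\neq0.
\]
\end{enumerate}
\end{proposition}

Here $\EH(L_-)$ is defined by reversing the orientation of $S^3$, which turns $L_-$ into a Legendrian representative of the mirror of $K$ with $\tb=-M$.

\begin{proposition}\label{tight}
Let $K$ be an L-space knot, and let $M$ be sufficiently large in terms of $K$. If $\xi_\pm$ and $L_\pm$ are any contact structures and Legendrian knots as in Item~(2) of Proposition~\ref{pair}, then $\xi_+$ is tight.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contact structures from a foliation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section is devoted to Proposition~\ref{pair}. Let $T=\partial X$, and write $s=p/q$ with $p,q>0$. After making the given foliation a product near $T$, we double it. This gives a co-oriented taut foliation $\mathcal F$ of the double $DX$, transverse to $T$. By tautness there is a smooth closed $2$-form $\omega$ on $DX$ that is positive on the leaves \cite{Sullivan76, KazezRoberts19b}. Our first task is to make the slope $s$ stable under perturbation.

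\begin{lemma}\label{stable}
We may modify $\mathcal F$, keeping it transverse to $T$ and keeping $\omega$ positive on its leaves, so that the following hold.
\begin{enumerate}
\item There are two disjoint smooth closed curves of slope $s$ on $T$ that are transverse to $\mathcal F|_T$, and that the oriented leaves of $\mathcal F|_T$ cross in opposite directions.
\item There are coordinates $(x,y)\in\R^2/\Z^2$ on $T$, with $\lambda=(1,0)$ and $\mu=(0,1)$, such that $\partial_y$ is transverse to $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a closed leaf of $\mathcal F|_T$, and orient $\mathcal F|_T$ so that $[c]=p\mu+q\lambda$. Let $\Sigma$ be the leaf of $\mathcal F$ containing $c$. Choose an increasing homeomorphism $\phi$ of $I=[0,1]$ that moves some points up and some points down. Replace $\Sigma$ by $\Sigma\times I$, foliated with holonomy
\[
\pi_1(\Sigma)\to\pi_1(DX)\to H_1(X)=\Z\to\mathrm{Homeo}_+(I),
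\]
where the second map is induced by folding $DX$ onto $X$ and the third sends $1$ to $\phi$. This Denjoy blow-up can be carried out with smooth leaves and with an arbitrarily small change in the tangent planes \cite{KazezRoberts19a}. So $\omega$ stays positive on the leaves, and $\mathcal F|_T$ stays a suspension.

The holonomy around $c$ in the inserted region is $\phi^{\pm p}$. Since $p\neq0$, this also moves some points up and some points down. An arc of a leaf that runs once around $c\times I$ and fails to close up can be tilted to a closed transversal. Doing this in two disjoint sub-annuli, one for each direction of motion, gives the curves in Item~(1).

As $\mathcal F|_T$ is a suspension, there is a closed $1$-form $\beta_0$ on $T$ that is positive on its oriented leaves. Let $\beta_1$ and $\beta_2$ be closed $1$-forms supported near the two transversals, Poincar\'e dual to them up to sign, and non-negative on the leaves. The transversals are crossed in opposite directions, so $[\beta_1]=-[\beta_2]$, and these classes span the annihilator of $[c]$. Every class that is positive on $[c]$ is therefore represented by a form
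\[
u_0\beta_0+u_1\beta_1+u_2\beta_2,\qquad u_0>0,\quad u_1,u_2\geq0,
\]
which is positive on the leaves. Apply this to the class with value $1$ on $\lambda$ and $0$ on $\mu$. The resulting form is $dx$ for a fibration $x\colon T\to\R/\Z$ whose fibers are meridians, and Item~(2) follows.
\end{proof}

To show that the contact invariants are non-zero, we will embed $X$ together with a long collar in a fillable contact manifold. The other piece of this manifold is supplied by the next lemma, which is a standard consequence of uniformization.

\begin{lemma}\label{seifert}
For $m\geq2$, let $N$ be the Seifert fibered space over the disk with $2m$ singular fibers of order $2$. The rational longitude $\ell$ of $N$ meets a fiber of $\partial N$ once. For each choice of sign, $N$ has a smooth foliation transverse to the fibers that is linear on $\partial N$, with slope $\pm(m-\frac32)$ in coordinates where $\ell=(1,0)$ and the fiber is $(0,1)$.
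\end{lemma}

\begin{proof}
We have
\[
\pi_1(N)=\langle x_1,\ldots,x_{2m},z : x_i^2=z\rangle,
\]
where $z$ is the fiber, and $z$ and $x_1\cdots x_{2m}$ form a basis of the peripheral subgroup. The class $\ell=x_1\cdots x_{2m}z^{-m}$ is torsion in $H_1(N)$, so it is the rational longitude.

Take a hyperbolic sphere with $2m+1$ cone points of order $2$. Its orbifold Euler characteristic is $\frac32-m$, and its group is generated by half-turns with product $1$. Let $\widetilde{PSL}_2(\R)$ act on $\R$ so that its center is generated by the unit translation $z$, and lift the half-turns to elements $x_1,\ldots,x_{2m+1}$ with $x_i^2=z$. Then $x_1\cdots x_{2m+1}=z^j$ for an integer $j$. The Euler number of a Fuchsian action is plus or minus the orbifold Euler characteristic, so
\[
j-\tfrac{2m+1}{2}=\pm\left(m-\tfrac32\right).
\]
Both signs occur, as one sees by reversing the orientation of the orbifold.

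The first $2m$ of these elements define an action of $\pi_1(N)$ on $\R$ in which the fiber is the unit translation. Its suspension is a smooth foliation of $N$ transverse to the fibers. The element $\ell$ acts as $z^{j-m}x_{2m+1}^{-1}$, which is smoothly conjugate to translation by $j-m-\frac12=\pm(m-\frac32)$. So a fiber-preserving isotopy makes the boundary foliation linear, and the two slopes obtained are as stated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pair}]
We take $\mathcal F$ as in Lemma~\ref{stable}. The approximation theorem of Eliashberg and Thurston \cite{EliashbergThurston98}, proved in our regularity by Bowden \cite{Bowden16} and Kazez and Roberts \cite{KazezRoberts17}, says that a co-oriented taut foliation of a closed oriented $3$-manifold other than $S^1\times S^2$ is $C^0$-approximated by both positive and negative contact structures. Let $\xi_+$ and $\xi_-$ be the restrictions to $X$ of such approximations. We choose them so close to $\mathcal F$ that $\omega$ is positive on both, and that along $T$ both are transverse to $\partial_y$ and to the two curves in Lemma~\ref{stable}. Those curves bound an annulus that the characteristic foliation of $\xi_+$ enters along both boundary components. This foliation is non-singular, so by the Poincar\'e-Bendixson theorem it has a closed leaf of slope $s$.

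\smallskip
\noindent\emph{Extending over $S^3$.}
Let $t\leq0$ be a collar coordinate with $T=\{t=0\}$. Flow along the lift of $\partial_t$ from the $(x,t)$-annulus to $\xi_\pm$. This gives a change of coordinates that is the identity on $T$ and preserves each meridian circle, after which
\[
\xi_\pm=\ker\big(dy-F_\pm(x,y,t)\,dx\big).
\]
The two changes of coordinates differ, but both preserve $x$ and $t$, and we suppress them from the notation. The contact condition says that $\partial_tF_+<0$ and $\partial_tF_->0$. Extend $F_\pm$ over $T\times[0,\infty)$ so that these inequalities persist and $F_\pm=\mp t$ for all $t\geq t_0$, where $t_0$ is large. With $t=\rho^{-2}$, the contact structure for $t\geq t_0$ is $\ker(dx\pm\rho^2dy)$. It thus extends over the circle $\rho=0$, and we obtain contact structures $\xi_\pm$ on $S^3$.

The slope of the characteristic foliation of $\xi_+$ on $T\times\{t\}$, defined as the translation number of its return map, is continuous in $t$. It equals $s$ at $t=0$ and tends to $-\infty$. So it equals $\lfloor s\rfloor$ for some $t\geq 0$, and that torus has a closed leaf of slope $\lfloor s\rfloor$. This leaf is a Legendrian knot smoothly isotopic to $K$. Since $\xi_+$ is transverse to the torus, its contact framing is the framing given by the torus, namely $\lfloor s\rfloor$. This proves Item~(1).

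For an integer $M>t_0$, let $L_\pm$ be a leaf of the linear characteristic foliation of $\xi_\pm$ on $T\times\{M\}$. It has the knot type of $K$ and contact framing $\mp M$. After a small perturbation this torus is convex with two dividing curves, and it bounds a standard neighborhood of a Legendrian knot isotopic to $L_\pm$, see \cite{EtnyreHonda01}. Hence the complement of a standard neighborhood of $L_\pm$ embeds in the interior of
\[
X'=X\cup\big(T\times[0,M+1]\big).
\]

\smallskip
\noindent\emph{The rotation numbers.}
On the collar, $\xi_\pm$ has the frame $(w_\pm,\partial_t)$, where $w_\pm=\partial_x+F_\pm\partial_y$. Orient $\xi_\pm$ by this frame. For $\gamma\in H_1(T)$, let $a_\pm(\gamma)$ be the winding number of $w_\pm$ along $\gamma$ with respect to a trivialization of $\xi_\pm$ over $S^3$.

Since $\lambda$ bounds in $X$, the number $a_\pm(\lambda)$ can be computed using any trivialization over $X$. There the two plane fields are $C^0$-close, as are the two frames along $T$. Thus $a_+(\lambda)=a_-(\lambda)$.

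Near the circle $\rho=0$, the plane field $\xi_\pm$ projects isomorphically to the meridian disks, and the frame projects to positive multiples of $(\mp\partial_y,-\partial_\rho)$. In both cases the frame turns once in the disk as we go around $\mu$, but the two frames define opposite orientations of the disk. So $a_+(\mu)=-a_-(\mu)\in\{1,-1\}$, and therefore
\[
a_+(\lambda-M\mu)=a_-(\lambda+M\mu).
\]
The field $w_\pm$ is tangent to $L_\pm$, so this shows that $|\rot(L_+)|=|\rot(L_-)|$.

\smallskip
\noindent\emph{The contact invariants.}
Let $N$ be as in Lemma~\ref{seifert} with $m=M+4$, and set
\[
W=X\cup\big(T\times[0,M+2]\big)\cup N,
\]
where the fibers of $N$ are glued to the meridian circles and $\ell$ is glued to $\lambda+\mu$. The two rational longitudes are different, so $W$ is a rational homology sphere. The meridian circles extend the Seifert fibration of $N$ over the collar, and we denote the projection to the enlarged base by $\pi$. In the coordinates $(x,y)$, the two foliations of $N$ have boundary slopes $-M-\frac32$ and $M+\frac72$.

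Redefine $F_\pm$ for $t\in[M+1,M+2]$ to be weakly monotone functions of $t$, with $F_+=-M-\frac32$ and $F_-=M+\frac72$ near $t=M+2$. Extending over $N$ by the corresponding foliations gives a positive confoliation $\zeta_+$ and a negative confoliation $\zeta_-$ on $W$. They agree with $\xi_\pm$ on $X'$ and are transverse to the fibers outside $X$. By lifting paths from the base, we can join every point of $W$ to the interior of $X'$ by a path tangent to $\zeta_\pm$. A smooth confoliation in which every point is joined to the contact region in this way can be $C^k$-approximated by contact structures for any $k$, see \cite[Proposition~2.8.1]{EliashbergThurston98}. Let $\eta_\pm$ be such approximations of $\zeta_\pm$. If they are close enough, then by Gray's theorem $(W,\eta_\pm)$ contains the complement of a standard neighborhood of $L_\pm$.

We claim that one closed $2$-form is positive on both $\zeta_+$ and $\zeta_-$. Extend $\omega$ as a closed form over $T\times[0,\delta]$, with $\delta$ so small that it remains positive on both plane fields. As $T$ bounds in $X$, we have $\omega=d\beta$ on this collar. Cutting off $\beta$ in $T\times[\delta/2,\delta]$ gives a closed form $\omega_0$ on $W$. Let $\sigma$ be a $2$-form on the base orbifold that vanishes for $t\leq\delta/4$ and is positive elsewhere. The form $\pi^*\sigma$ extends by zero to a closed form on $W$. It is non-negative on $\zeta_\pm$, and it is strictly positive on them over the compact set $(T\times[\delta/2,M+2])\cup N$. So $\omega_1=\omega_0+C\pi^*\sigma$ has the claimed property for large $C$. We take $\eta_\pm$ close enough to $\zeta_\pm$ that $\omega_1$ is positive on them too.

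Let $\alpha$ be a $1$-form with $\alpha\wedge\omega_1>0$, and let $\tau$ be the coordinate on $[-1,1]$. As in \cite{EliashbergThurston98}, for small $\epsilon>0$ the form $\omega_1+\epsilon\, d(\tau\alpha)$ makes $[-1,1]\times W$ a weak symplectic filling of $(W,\eta_+)\sqcup(-W,\eta_-)$. We now use four known results.
\begin{itemize}
\item Any boundary component of a weak filling can be capped off \cite{Eliashberg04, Etnyre04}.
\item A weakly fillable rational homology sphere is strongly fillable \cite{OhtaOno99}.
\item A strongly fillable contact structure has non-zero Ozsv\'ath-Szab\'o invariant \cite{Ghiggini06}.
\item If a closed contact manifold has non-zero Ozsv\'ath-Szab\'o invariant, then every compact codimension-zero submanifold with convex boundary has $\EH\neq0$ \cite{HondaKazezMatic09}.
\end{itemize}
Applying these to $(W,\eta_+)$ and to $(-W,\eta_-)$ gives $\EH(L_\pm)\neq0$, which completes the proof of Item~(2).
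\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tightness for L-space knots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now fix an oriented L-space knot $K$ of genus $g$ and prove Proposition~\ref{tight}. For an integer $n$, let $\Gamma_n$ consist of two oppositely oriented curves of slope $n$ on $\partial X$, and set
\[
V_n=\SFH(-X,-\Gamma_n).
\]
This is the knot Floer homology of the dual knot in $-S^3_n(K)$. We need the following standard facts. See \cite[Sections~2 and~3]{Golla15} for background.

\begin{enumerate}
\item[(a)] For $n\neq0$, the group $V_n$ has an Alexander grading. In the symmetric normalization it is supported in the $2g+|n|$ degrees
\[
-\tfrac{2g-1+|n|}{2},\ -\tfrac{2g-1+|n|}{2}+1,\ \ldots,\ \tfrac{2g-1+|n|}{2},
\]
and opposite degrees have the same dimension. Up to a unit, its graded Euler characteristic is $\Delta_K(t)(1-t^{|n|})/(1-t)$, see \cite{Rasmussen07}. Reversing the orientation of $X$ does not change the dimension in any degree.

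\item[(b)] If $L$ is a Legendrian representative of $K$ with $\tb(L)=n\neq 0$ in a positive contact structure $\xi$ on $S^3$, then $\EH(L)\in V_n$ is homogeneous of degree $\rot(L)/2$, up to an overall sign convention. Gluing back a standard neighborhood, with a ball removed, defines a linear map
\[
\psi_\infty\colon V_n\to\widehat{HF}(-S^3)
\]
that does not depend on $\xi$ and sends $\EH(L)$ to the Ozsv\'ath-Szab\'o invariant $c(\xi)$, see \cite{HondaKazezMatic08b}. On $S^3$, the invariant $c(\xi)$ is non-zero exactly when $\xi$ is tight.

\item[(c)] For an L-space knot, $\dim V_n=n$ whenever $n\geq2g$, see \cite{Hedden11, Rasmussen07}.

\item[(d)] For every $n$ we have $\dim V_n\leq\dim V_{n+1}+1$. Indeed, the surgery exact triangle for a meridian of $K$ relates $V_n$, $V_{n+1}$, and the one-dimensional group $\widehat{HF}(-S^3)$.
\end{enumerate}

By (a), the groups $V_M$ and $V_{-M}$ have the same range of $2g+M$ degrees and the same graded Euler characteristic up to sign. Call a degree in this range \dfn{good} if the Euler characteristic there is non-zero, and \dfn{bad} otherwise.

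\begin{lemma}\label{positive}
If $M\geq2g$, then there are $M$ good degrees and $2g$ bad degrees, and $V_M$ vanishes in every bad degree.
\end{lemma}

\begin{proof}
The non-zero coefficients of the Alexander polynomial of an L-space knot are $\pm1$ and alternate in sign \cite{OzsvathSzabo05}. Normalizing $\Delta_K$ to be a polynomial of degree $2g$ with constant term $1$, we can thus write
\[
\frac{\Delta_K(t)}{1-t}=\sum_{j\in S}t^j,
\]
where $S$ is a set of non-negative integers containing all $j\geq 2g$. If $j-M\in S$, then $j\geq2g$ and so $j\in S$. It follows that every coefficient of $\Delta_K(t)(1-t^M)/(1-t)$ is $0$ or $1$. The coefficients add up to $M$, which gives the count of good and bad degrees. By (c), the good degrees account for all of $V_M$.
\end{proof}

The group $V_{-M}$ is larger, but the extra part lies entirely in the bad degrees.

\begin{lemma}\label{negative}
For $M$ sufficiently large, $V_{-M}$ is one-dimensional in each good degree, and $\psi_\infty$ is non-zero on each of these summands.
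\end{lemma}

\begin{proof}
Since $K$ is strongly quasipositive, it has a transverse representative in $\xi_{std}$ with self-linking number $2g-1$. A Legendrian approximation $L_0$ of it satisfies $\tb(L_0)-\rot(L_0)=2g-1$. The stabilizations of $L_0$ with $\tb=-M$ have rotation numbers
\[
-(2g-1+M),\ -(2g-1+M)+2,\ \ldots,\ M+2\tb(L_0)-(2g-1).
\]
For large $M$ the last of these is non-negative. Reversing the co-orientation of the contact structure preserves tightness and negates rotation numbers. So by (b), each of the $2g+M$ degrees of $V_{-M}$ contains the invariant of a Legendrian knot in a tight $S^3$. In particular, $\psi_\infty$ is non-zero in every degree.

In a bad degree the group is then non-zero with Euler characteristic zero, so it has dimension at least $2$. Lemma~\ref{positive} now gives
\[
\dim V_{-M}\geq M+2\cdot 2g,
\]
and the inequality is strict if some good degree has dimension greater than $1$. On the other hand, (c) and (d) give
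\[
\dim V_{-M}\leq\dim V_{2g}+(2g+M)=M+4g.
\]
So every good degree has dimension exactly $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}]
The class $\EH(L_-)$ lies in the sutured Floer homology of the exterior of the mirror of $K$ with sutures of slope $-M$. By (a), this group has the same graded dimensions as $V_M$. Since $\EH(L_-)\neq0$, Lemma~\ref{positive} shows that the degrees $\pm\rot(L_-)/2$ are good. As $|\rot(L_+)|=|\rot(L_-)|$, the non-zero class $\EH(L_+)$ lies in a good degree of $V_{-M}$. By Lemma~\ref{negative},
\[
c(\xi_+)=\psi_\infty\big(\EH(L_+)\big)\neq0,
\]
and hence $\xi_+$ is tight.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The maximal Thurston-Bennequin invariant}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It remains to assemble the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi_\pm$ be the contact structures given by Proposition~\ref{pair}. Item~(2) of that proposition holds for all large $M$, so Proposition~\ref{tight} shows that $\xi_+$ is tight. It is therefore isotopic to $\xi_{std}$ \cite{Eliashberg92}, and Item~(1) provides the Legendrian knot.
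\end{proof}

\begin{remark}
When $s=2g-1$, the Bennequin inequality forces this Legendrian knot to have rotation number zero. In the notation of the proof of Proposition~\ref{pair}, this says $a_+(\lambda)+(2g-1)a_+(\mu)=0$, so $|a_+(\lambda)|=2g-1$. Thus any taut foliation detecting the slope $2g-1$ has extremal Euler class: relative to the direction of the boundary foliation, it evaluates to $\pm(2g-1)$ on the fiber surface.
\end{remark}

For the last proof we use two results of Boyer, Gordon, and Hu \cite{BoyerGordonHu25}. First, a rational slope on $\partial X$ is detected by a co-oriented taut foliation if and only if there is a co-oriented taut foliation on the union of $X$ and the twisted $I$-bundle $Q$ over the Klein bottle, glued so that this slope is the rational longitude of $Q$. Second, the set of detected slopes is closed.

\begin{proof}[Proof of Theorem~\ref{implies}]
Under Item~(1), the slope $2g-1$ is detected by the first result just quoted. Under Item~(2), each $r_i$ is detected, so $2g-1$ is detected by the second. In either case Theorem~\ref{main} gives $\tbb(K)\geq2g-1$, and the Bennequin inequality gives equality.

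Finally we check the claims about $Y_K=X\cup Q$. Both pieces are irreducible with incompressible boundary, so $Y_K$ is irreducible. Their rational longitudes have slopes $0$ and $2g-1\neq0$, so $Y_K$ is a rational homology sphere. By Hanselman, Rasmussen, and Watson \cite{HanselmanRasmussenWatson24}, such a union is an L-space if and only if every slope lies in the interior of the set of L-space filling slopes of at least one piece. The L-space slopes of $X$ form the interval $[2g-1,\infty]$ \cite{OzsvathSzabo11}, which does not contain $2g-1$ in its interior. The rational longitude of $Q$ is not an L-space slope of $Q$ at all. So $Y_K$ is not an L-space, and the L-space conjecture implies Item~(1).
\end{proof}

\end{document}
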